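\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Ee}{{\mathbb E}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\eps}{\varepsilon}

\title{Explicit off-diagonal Ramsey graphs from the linear programming bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed $s \geq 3$ we give a deterministic polynomial-time construction showing that, for all large $t$,
\[
 R(s,t) \geq t^{E(s)}, \qquad \text{where } E(s) \sim \frac{s}{2\ln s} \text{ as } s \to \infty .
\]
For large $s$ this improves the exponent of order $\log s/\log\log s$ of Ihringer and Mattheus. It also exceeds the best known exponent, Verbeken's $(1+o(1))\,s/(2\log_2 s)$, by a factor tending to $1/\ln 2 = 1.44\ldots$. Two vertices are adjacent when the values of a certain polynomial at them are close in Hamming distance. The remaining logarithm is the one separating the Gilbert--Varshamov bound from the linear programming bound: if binary codes of relative distance $(1-\eps)/2$ have rate $O(\eps^2)$, then the same construction gives $R(s,t) \geq t^{\Omega(s)}$.
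\end{abstract}

\section{Introduction}

The \textit{Ramsey number} $R(s,t)$ is the least $N$ for which no graph on $N$ vertices has both clique number below $s$ and independence number below $t$. We are concerned with the \textit{off-diagonal} regime, in which $s$ is fixed and $t$ grows. Here Erd\H{o}s and Szekeres \cite{ES35} proved $R(s,t) = O(t^{s-1})$, and Brada\v{c} \cite{Bradac26} recently showed that the exponent $s-1$ is correct. His proof involves random sampling, and it gives no efficient way of finding the graphs.

We call a family of graphs \textit{explicit} if a deterministic algorithm writes down its $N$-vertex member in time polynomial in $N$, where the polynomial may depend on $s$. The family is \textit{strongly explicit} if a single adjacency can be decided in time polynomial in $\log N$. We write $\log$ for the binary and $\ln$ for the natural logarithm.

\medskip

For the smallest values of $s$, explicit constructions were given by Alon \cite{Alon94} and by Kostochka, Pudl\'ak and R\"odl \cite{KPR10}; see also \cite{KZS26}. None of these has an exponent above $2$. Alon and Pudl\'ak \cite{AP01} obtained an exponent of order $\sqrt{\log s/\log\log s}$, and asked for one that is linear in $s$. Their bound was improved this year by means of point-hyperplane flags in characteristic $2$.

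\begin{Theorem}[Ihringer--Mattheus \cite{IM26}]\label{thm:IM}
Uniformly for $3 \leq s \leq t$, as $t \to \infty$, a direct algebraic construction shows
\[
 R(s,t) \geq t^{(1-o(1))\lceil \log s\rceil/\log(\lceil \log s\rceil+1)}.
\]
\end{Theorem}

Verbeken kept their rank bound for the independence number, but chose the flags by polynomial interpolation. This gave the strongest result to date for large fixed $s$.

\begin{Theorem}[Verbeken \cite{Verbeken26}]\label{thm:V}
For every fixed $s \geq 3$, a strongly explicit construction shows $R(s,t) = \Omega(t^{E_{\rm F}(s)})$, where $E_{\rm F}(s) \sim s/(2\log s)$ as $s \to \infty$.
\end{Theorem}

Choosing the flags at random leads to the same leading constant \cite[Section 1]{Verbeken26}. To our knowledge, no larger constant was known under either notion of explicitness. Our main result provides one.

\begin{Theorem}\label{thm:main}
Fix $s \geq 3$, and put
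\[
 L = \lceil \ln s \rceil, \qquad E(s) = \Bigl(1-\frac{2}{3L}\Bigr)\frac{s-2}{2\ln(sL)+3}.
\]
Then an explicit construction shows $R(s,t) \geq t^{E(s)}$ for all sufficiently large $t$.
\end{Theorem}

As $s \to \infty$ we have $E(s) \sim s/(2\ln s)$, so $E(s)/E_{\rm F}(s) \to 1/\ln 2 = 1.4426\ldots$. Moreover, $E(s) > E_{\rm F}(s)$ for every $s \geq 10^6$, see Remark \ref{rem:compare}.

The theorem has two limitations. It is a statement about large fixed $s$, and gives nothing new for small $s$ or on the diagonal. Also, our graphs are explicit, but we do not show that they are strongly explicit. Each is specified by $O_s(\log N)$ bits, from which adjacency is decided in time polynomial in $\log N$, but finding these bits takes time polynomial in $N$.

\medskip

Theorem \ref{thm:main} comes from a general transfer between codes and Ramsey graphs. For $0<\eps<1$, let $A(n,\eps)$ be the largest size of a subset of $\Ff_2^n$ whose distinct elements have Hamming distance at least $(1-\eps)n/2$. Put
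\[
 r(\eps) = \limsup_{n\to\infty} \frac{\ln A(n,\eps)}{n}, \qquad \psi(c) = c-\ln(1+c).
\]
The Gilbert--Varshamov bound and the linear programming bound of McEliece, Rodemich, Rumsey and Welch \cite{MRRW77} give, as $\eps \to 0$,
\begin{align}
 \frac{\eps^2}{2} \leq r(\eps) \leq (1+o(1))\,\frac{\eps^2}{2}\ln\frac{1}{\eps}. \label{eq:gap}
\end{align}

\begin{Theorem}\label{thm:transfer}
Fix $s \geq 3$, a rational number $0<\eps<1$, and a real number
\[
 0< E < \frac{\psi((s-1)\eps)}{2s\, r(\eps)}.
\]
Then an explicit construction shows $R(s,t) \geq t^E$ for all sufficiently large $t$.
\end{Theorem}

Thus, every improvement of the leading term of the upper bound in \eqref{eq:gap} improves Theorem \ref{thm:main}. In particular, we obtain the following conditional answer to the question of Alon and Pudl\'ak.

\begin{Corollary}\label{cor:GV}
If $r(\eps) = O(\eps^2)$ as $\eps \to 0$, then explicit constructions show $R(s,t) \geq t^{\Omega(s)}$ for fixed $s$ and large $t$. If $r(\eps) \sim \eps^2/2$, then they reach an exponent asymptotic to $s/2$.
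\end{Corollary}

\medskip

Our strategy follows \cite{IM26} and \cite{Verbeken26} in one respect. We start from a large graph whose independence number is bounded in advance, so that only the cliques need attention, and for fixed $s$ these can be checked efficiently. What we change is the source of the bound. In place of a rank over a finite field we use positive definiteness over the reals, applied to the graph that joins binary words of correlation more than $\eps$, with $\eps$ slightly below $1/s$.

Informally, the gain arises as follows. In both settings a graph of edge density $p$ has an induced $K_s$-free subgraph on about $p^{-s/2}$ vertices. The rank argument bounds the independence number by about $p^{-\log s}$, whereas linear programming bounds it by about $p^{-\ln s}$.

The ingredients are classical, and our contribution is to combine them in this range of parameters. Graphs defined by a distance threshold were used in Ramsey theory by Erd\H{o}s and Rogers \cite{ER62}. Sampling from a graph with an algebraic bound on its independence number appears in \cite{AS99,Feige97,HMMW25}. Our clique estimate is a random coding argument of the kind used for list decoding \cite{Blinovsky86}. Replacing random points by the values of a polynomial is the standard method of limited independence \cite{ABI86}, and interpolation plays a similar role in \cite{Verbeken26}.

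\paragraph*{AI Declaration}
This paper, including its proofs, was produced by an AI system.

\section{The construction}

Let $P$ be the lexicographically first irreducible polynomial of degree $n$ over $\Ff_2$, and write $\Ff_{2^n} = \Ff_2[T]/(P)$. The basis $1,T,\ldots,T^{n-1}$ identifies $\Ff_{2^n}$ with $\Ff_2^n$, so every field element $x$ has a Hamming weight $\wt(x)$. For $1 \leq h \leq n$, let $V_h$ be the $\Ff_2$-span of $1,T,\ldots,T^{h-1}$.

\begin{Definition}
For $0<\eps<1$ and $f \in \Ff_{2^n}[X]$, the graph $HG_{n,h,\eps}(f)$ has vertex set $V_h$, and distinct vertices $x$ and $y$ are adjacent if
\[
 \wt\bigl(f(x)+f(y)\bigr) < \frac{(1-\eps)n}{2}.
\]
\end{Definition}

The next two sections establish three facts.
\begin{enumerate}
 \item For every $f$, we have $\alpha(HG_{n,h,\eps}(f)) \leq A(n,\eps)$ (Lemma \ref{lem:code}).
 \item For every integer $u \geq 2$, we have $r(1/u) \leq \ln(eM)/M$, where $M = 4u^2-2$ (Proposition \ref{prop:LP}).
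 \item If $h \ln 2 \leq n\,\psi((s-1)\eps)/(2s)$, then $\omega(HG_{n,h,\eps}(f)) < s$ for some $f$ of degree less than $s$ (Theorem \ref{thm:clq}).
\end{enumerate}
We first deduce the results of the introduction from them.

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Put $c = (s-1)\eps$. By the assumption on $E$, we can fix positive rationals $a$ and $b$ with
\[
 a \ln 2 > r(\eps), \qquad b\ln 2 \leq \frac{\psi(c)}{2s}, \qquad \frac{b}{a} > E.
\]
Note that $b<1$, as $\psi(c)/(2s) < c/(2s) < 1/2$. Given a large $t$, let $n$ be the largest integer with $2^{an} \leq t-1$, and put $h = \lfloor bn \rfloor$ and $N = 2^h$.

By Theorem \ref{thm:clq}, there is a polynomial $f$ of degree less than $s$ for which $G = HG_{n,h,\eps}(f)$ has no clique of size $s$. We take the lexicographically first such $f$. Since $a\ln 2 > r(\eps)$ and $n$ is large, Lemma \ref{lem:code} gives
\[
 \alpha(G) \leq A(n,\eps) \leq 2^{an} < t.
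\]
The maximality of $n$ implies $2^{an} > 2^{-a}(t-1)$. Hence, for large $t$,
\[
 R(s,t) > N \geq 2^{bn-1} \geq 2^{-b-1}(t-1)^{b/a} \geq t^E.
\]

It remains to bound the running time. Trial division finds $P$ in time $2^{O(n)}$. To find $f$, we go through the $2^{sn}$ candidates, and for each of them we inspect the at most $N^s$ subsets of $V_h$ of size $s$. An inspection takes time polynomial in $n$. As $bn < h+1$, we have $2^n \leq (2N)^{1/b}$. The constants $s$ and $b$ do not depend on $t$, so the total time is polynomial in $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $u = L(s-1)$, $\eps = 1/u$ and $M = 4u^2-2$. Then $(s-1)\eps = 1/L$. From $\ln(1+c) \leq c-c^2/2+c^3/3$ for $c \geq 0$, we obtain
\[
 \psi(1/L) \geq \frac{1}{2L^2}\Bigl(1-\frac{2}{3L}\Bigr).
\]
Since $(s-1)^2 = s(s-2)+1$, we also have
\[
 4L^2 s(s-2) \leq M \leq 4L^2s^2.
\]
Therefore Proposition \ref{prop:LP} yields
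\[
 \frac{\psi(1/L)}{2s\,r(\eps)}
 \geq \Bigl(1-\frac{2}{3L}\Bigr)\frac{M}{4L^2 s\ln(eM)}
 \geq \Bigl(1-\frac{2}{3L}\Bigr)\frac{s-2}{2\ln(sL)+\ln(4e)}.
\]
As $\ln(4e)<3$, the last expression is strictly larger than $E(s)$, and Theorem \ref{thm:transfer} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GV}]
If $r(\eps) \leq K\eps^2$, take $\eps = 1/(s-1)$. The bound in Theorem \ref{thm:transfer} is then at least $(1-\ln 2)(s-1)^2/(2Ks)$. If $r(\eps) \sim \eps^2/2$, take $\eps = 1/(L(s-1))$ with $L = \lceil \ln s\rceil$. As $\psi(1/L) \sim 1/(2L^2)$, the bound is asymptotic to $s/2$.
\end{proof}

\begin{Remark}\label{rem:compare}
We check that $E(s) > E_{\rm F}(s)$ for $s \geq 10^6$. In \cite{Verbeken26}, the exponent $E_{\rm F}(s)$ is defined as the maximum over $3 \leq d \leq s$ of $\mu_d/\log \rho_d$, where $d-1<\rho_d \leq d$ and
\[
 \mu_d = \frac{s(d-1)-\binom d2}{s-1} \leq \min\{d-1,\ s/2\}.
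\]
Treating $d-1 \leq s/2$ and $d-1>s/2$ separately gives $E_{\rm F}(s) \leq s/(2\log(s/2))$ for $s \geq 8$. With $x = \ln s$, it follows that
\[
 \frac{E(s)}{E_{\rm F}(s)} \geq \Bigl(1-\frac2s\Bigr)\Bigl(1-\frac{2}{3L}\Bigr)\frac{x-\ln 2}{(x+\ln L+3/2)\ln 2}.
\]
For $10^6 \leq s \leq e^{14}$ we have $L = 14$. The right-hand side then increases with $s$, and it exceeds $1.004$ at $s = 10^6$. For $x>14$ we use $15 \leq L<x+1$. The resulting lower bound increases with $x$, and it exceeds $1.007$ at $x = 14$.
\end{Remark}

\section{Independence number}

\begin{Lemma}\label{lem:code}
For every $f$, we have $\alpha(HG_{n,h,\eps}(f)) \leq A(n,\eps)$.
\end{Lemma}

\begin{proof}
If $x$ and $y$ are distinct and nonadjacent, then $f(x)$ and $f(y)$ have Hamming distance at least $(1-\eps)n/2>0$. So $f$ maps an independent set injectively onto a set of the kind measured by $A(n,\eps)$.
\end{proof}

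The rest of this section proves the form of the bound of \cite{MRRW77} that we need. Neither the bound nor the argument is new: we apply Delsarte's method \cite{Delsarte73} with the top eigenvector of a Hamming ball, following Friedman and Tillich \cite{FT05} and Navon and Samorodnitsky \cite{NS09}.

For $z \in \Ff_2^n$, put $\chi_z(x) = (-1)^{z\cdot x}$. Every real function on $\Ff_2^n$ has a unique expansion $F = \sum_z \widehat F(z)\chi_z$. Call $F$ \textit{positive definite} if all $\widehat F(z)$ are nonnegative. Since $\chi_z\chi_{z'} = \chi_{z+z'}$, this property is preserved by sums and products. For a positive definite $F$ and any $Y \subseteq \Ff_2^n$,
\begin{align}
 \sum_{x,y\in Y} F(x+y) = \sum_z \widehat F(z)\Bigl(\sum_{x \in Y}\chi_z(x)\Bigr)^2 \geq \widehat F(0)\,|Y|^2. \label{eq:delsarte}
\end{align}
Write $e_1,\ldots,e_n$ for the standard basis of $\Ff_2^n$. Let $B_k$ be the set of words of weight at most $k$, and let $\lambda_k$ be the largest eigenvalue of the graph on $B_k$ that joins words at distance $1$.

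\begin{Lemma}\label{lem:ball}
If $\lambda_k \geq \eps n+1$, then $A(n,\eps) \leq n|B_k|$.
\end{Lemma}

\begin{proof}
By the Perron--Frobenius theorem, $\lambda_k$ has a nonnegative eigenvector $g$ with $\sum_z g(z)^2 = 1$. Extend $g$ by zero outside $B_k$. Then
\begin{align}
 \sum_{i=1}^n g(z+e_i) \geq \lambda_k\, g(z) \qquad \text{for all } z \in \Ff_2^n, \label{eq:perron}
\end{align}
because equality holds on $B_k$ and the right-hand side vanishes elsewhere. Put
\[
 \Phi = \sum_z g(z)\chi_z, \qquad \sigma(x) = \sum_{i=1}^n \chi_{e_i}(x) = n-2\,\wt(x).
\]
The function $\Phi$ is positive definite. The coefficient of $\chi_z$ in $\sigma\Phi$ is the left-hand side of \eqref{eq:perron}, so $(\sigma-\lambda_k)\Phi$ is positive definite too. Hence, so is
\[
 F := (\sigma-\eps n)\Phi^2 = (\sigma-\lambda_k)\Phi\cdot\Phi+(\lambda_k-\eps n)\Phi^2.
\]
The coefficient of $\chi_0$ in $\Phi^2$ is $\sum_z g(z)^2 = 1$, and thus $\widehat F(0) \geq \lambda_k-\eps n \geq 1$.

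Now let $Y$ be a set with minimum distance at least $(1-\eps)n/2$. For distinct $x,y \in Y$ we have $\sigma(x+y) \leq \eps n$, so $F(x+y) \leq 0$. By \eqref{eq:delsarte} and the Cauchy--Schwarz inequality,
\[
 |Y|^2 \leq |Y|\,F(0) \leq |Y|\,n\Bigl(\sum_{z \in B_k} g(z)\Bigr)^2 \leq |Y|\,n\,|B_k|. \qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:LP}
Let $u \geq 2$ be an integer and put $M = 4u^2-2$. Then $r(1/u) \leq \ln(eM)/M$.
\end{Proposition}

\begin{proof}
Let $n$ be large, $k = \lfloor n/M\rfloor$ and $\ell = \lfloor\sqrt n\rfloor$. Consider the vector on $B_k$ that takes the value $\binom nj^{-1/2}$ on the words of weight $j$ for $k-\ell \leq j \leq k$, and vanishes on all other words. Its squared norm is $\ell+1$. There are $\binom nj (n-j)$ edges between the words of weight $j$ and those of weight $j+1$, and
\[
 \binom nj (n-j)\binom nj^{-1/2}\binom n{j+1}^{-1/2} = \sqrt{(j+1)(n-j)}.
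\]
The Rayleigh quotient of this vector therefore gives
\begin{align*}
 \lambda_k &\geq \frac{2}{\ell+1}\sum_{j=k-\ell}^{k-1}\sqrt{(j+1)(n-j)}\\
 &\geq \frac{2\ell}{\ell+1}\sqrt{(k-\ell)(n-k)} = \Bigl(\frac{2\sqrt{M-1}}{M}-o(1)\Bigr)n.
\end{align*}
We have $2\sqrt{M-1}/M > 1/u$, because $4u^2(M-1)-M^2 = 4u^2-4>0$. So $\lambda_k \geq n/u+1$ for all large $n$, and Lemma \ref{lem:ball} shows
\[
 A(n,1/u) \leq n|B_k| \leq n(en/k)^k \leq n(eM)^{n/M}.
\]
The last step uses that $(en/x)^x$ is increasing for $0<x \leq n$. Taking logarithms and dividing by $n$ completes the proof.
\end{proof}

\section{Clique number}

In this section we view binary words as vectors in $\{\pm1\}^n$. Words at Hamming distance $D$ then have inner product $n-2D$. A clique gives vectors with an unusually long sum, and the next lemma bounds the probability of this.

\begin{Lemma}\label{lem:tail}
Let $v_1,\ldots,v_s$ be independent and uniformly distributed in $\{\pm1\}^n$, and put $c = (s-1)\eps$. Then the probability that $v_i\cdot v_j>\eps n$ for all $i \neq j$ is at most $e^{-n\psi(c)/2}$.
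\end{Lemma}

\begin{proof}
Write $v_1+\cdots+v_s = (S_1,\ldots,S_n)$. The $S_m$ are independent, and each is a sum of $s$ independent uniform signs. On the event in question,
\begin{align}
 \sum_{m=1}^n S_m^2 = sn+\sum_{i\neq j} v_i\cdot v_j > sn(1+c). \label{eq:long}
\end{align}

Let $0<\theta<1$, and let $Z$ be a standard normal variable independent of the $v_i$. We use the identity $\Ee\, e^{yZ} = e^{y^2/2}$ and the inequality $\cosh y \leq e^{y^2/2}$ to obtain
\[
 \Ee\, e^{\theta S_m^2/(2s)} = \Ee\, e^{\sqrt{\theta/s}\,Z S_m} = \Ee\, \cosh\bigl(\sqrt{\theta/s}\,Z\bigr)^s \leq \Ee\, e^{\theta Z^2/2} = (1-\theta)^{-1/2}.
\]
By independence and Markov's inequality, \eqref{eq:long} has probability at most
\[
 (1-\theta)^{-n/2}\,e^{-\theta n(1+c)/2}.
\]
For $\theta = c/(1+c)$, this equals $(1+c)^{n/2}e^{-cn/2} = e^{-n\psi(c)/2}$.
\end{proof}

\begin{Theorem}\label{thm:clq}
Let $s \geq 3$, $0<\eps<1$ and $1 \leq h \leq n$, and suppose that
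\[
 h\ln 2 \leq \frac{n\,\psi((s-1)\eps)}{2s}.
\]
Then $\omega(HG_{n,h,\eps}(f))<s$ for all but at most a fraction $1/s!$ of the polynomials $f \in \Ff_{2^n}[X]$ of degree less than $s$.
\end{Theorem}

\begin{proof}
Choose $f$ uniformly among these $2^{sn}$ polynomials, and fix distinct $x_1,\ldots,x_s \in V_h$. By Lagrange interpolation, the map $f \mapsto (f(x_1),\ldots,f(x_s))$ is a bijection onto $\Ff_{2^n}^s$. Hence the sign vectors $v_i$ of the words $f(x_i)$ are independent and uniform.

The vertices $x_i$ and $x_j$ are adjacent exactly when $v_i\cdot v_j>\eps n$. So, with $c = (s-1)\eps$, Lemma \ref{lem:tail} bounds the expected number of cliques of size $s$ by
\[
 \binom{2^h}{s}e^{-n\psi(c)/2} \leq \frac{1}{s!}\exp\Bigl(sh\ln 2-\frac{n\psi(c)}{2}\Bigr) \leq \frac1{s!}.
\]
The probability that there is such a clique is therefore at most $1/s!$.
\end{proof}

\section{Conclusion}

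Theorem \ref{thm:main} leaves the question of Alon and Pudl\'ak open, by a factor of order $\log s$ in the exponent. Corollary \ref{cor:GV} ties this factor to coding theory. Either explicit constructions reach $t^{\Omega(s)}$, or $r(\eps)/\eps^2$ is unbounded as $\eps \to 0$, in which case binary codes beat the Gilbert--Varshamov rate by an arbitrarily large factor. The bound of \cite{MRRW77} has recently been improved, see \cite{AG26,Salmon26}. We have not used these improvements, but any of them can be inserted into Theorem \ref{thm:transfer}.

A second problem is to remove the search. By Theorem \ref{thm:clq}, all but a small fraction of the polynomials $f$ work. Can one of them be computed in time polynomial in $n$? This would make Theorem \ref{thm:main} strongly explicit.

\begin{thebibliography}{99}

\bibitem{Alon94} N. Alon, Explicit Ramsey graphs and orthonormal labelings, \textit{Electron. J. Combin.} 1 (1994), R12.

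\bibitem{ABI86} N. Alon, L. Babai and A. Itai, A fast and simple randomized parallel algorithm for the maximal independent set problem, \textit{J. Algorithms} 7 (1986), 567--583.

\bibitem{AP01} N. Alon and P. Pudl\'ak, Constructive lower bounds for off-diagonal Ramsey numbers, \textit{Israel J. Math.} 122 (2001), 243--251.

\bibitem{AS99} N. Alon and M. Szegedy, Large sets of nearly orthogonal vectors, \textit{Graphs Combin.} 15 (1999), 1--4.

\bibitem{AG26} O. Alrabiah and V. Guruswami, Binary code rate bounds via classical--quantum channels, arXiv:2608.09347.

\bibitem{Blinovsky86} V. M. Blinovsky, Bounds for codes in the case of list decoding of finite volume, \textit{Problems Inform. Transmission} 22 (1986), 7--19.

\bibitem{Bradac26} D. Brada\v{c}, Off-diagonal Ramsey numbers, arXiv:2605.28793.

\bibitem{Delsarte73} P. Delsarte, An algebraic approach to the association schemes of coding theory, \textit{Philips Res. Rep. Suppl.} 10 (1973).

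\bibitem{ER62} P. Erd\H{o}s and C. A. Rogers, The construction of certain graphs, \textit{Canad. J. Math.} 14 (1962), 702--707.

\bibitem{ES35} P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry, \textit{Compositio Math.} 2 (1935), 463--470.

\bibitem{Feige97} U. Feige, Randomized graph products, chromatic numbers, and the Lov\'asz $\vartheta$-function, \textit{Combinatorica} 17 (1997), 79--90.

\bibitem{FT05} J. Friedman and J.-P. Tillich, Generalized Alon--Boppana theorems and error-correcting codes, \textit{SIAM J. Discrete Math.} 19 (2005), 700--718.

\bibitem{HMMW25} I. Haviv, S. Mattheus, A. Milojevi\'c and Y. Wigderson, Larger nearly orthogonal sets over finite fields, \textit{Discrete Math.} 348 (2025).

\bibitem{IM26} F. Ihringer and S. Mattheus, An improved algebraic construction for Ramsey numbers, arXiv:2608.21769.

\bibitem{KZS26} A. Kandasamy, L. Zhou and L. Segal, An improved constructive lower bound for $r(5,t)$, arXiv:2610.06969.

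\bibitem{KPR10} A. Kostochka, P. Pudl\'ak and V. R\"odl, Some constructive bounds on Ramsey numbers, \textit{J. Combin. Theory Ser. B} 100 (2010), 439--445.

\bibitem{MRRW77} R. J. McEliece, E. R. Rodemich, H. Rumsey and L. R. Welch, New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities, \textit{IEEE Trans. Inform. Theory} 23 (1977), 157--166.

\bibitem{NS09} M. Navon and A. Samorodnitsky, Linear programming bounds for codes via a covering argument, \textit{Discrete Comput. Geom.} 41 (2009), 199--207.

\bibitem{Salmon26} A. Salmon, The rate of the Delsarte bound for binary codes and spheres, arXiv:2610.21263.

\bibitem{Verbeken26} B. Verbeken, Polynomial families of incident flags and explicit off-diagonal Ramsey graphs, arXiv:2610.06081.

\end{thebibliography}

\end{document}
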